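\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem{mainthm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\GD}{\mathscr{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}

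\begin{document}

\title{Splitting the Bloch--Beilinson filtration of O'Grady's hyperk\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beauville asked whether the Bloch--Beilinson filtration, if it exists, splits on the Chow ring of a hyperk\"ahler variety. Granting the standard conjectures, we show that it does for every projective deformation of O'Grady's sixfold and tenfold: these varieties then have a multiplicative Chow--K\"unneth decomposition. For the tenfolds we also obtain the conjecture of Shen and Vial on Chern classes, the Beauville--Voisin conjecture and the generalized Franchetta conjecture. Granting the Hodge conjecture, we obtain the splitting on zero-cycles for every hyperk\"ahler variety with $b_2\geq 8$, whatever its deformation type and Picard lattice. The proofs combine Kostant's theorem on Lie algebra cohomology with Noether--Lefschetz theory on orthogonal Shimura varieties.
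\end{abstract}

\maketitle

Bloch and Beilinson conjectured that the rational Chow groups of smooth projective complex varieties are governed by cohomology in the following sense.
\medskip

\noindent (BB) \emph{Every $\CH^p(Y)$ carries a descending filtration $\F^\bullet$ such that $\F^0=\CH^p(Y)$, $\F^1$ is the kernel of the cycle class map, and $\F^{p+1}=0$. The filtration is preserved by pull-back and push-forward, and $\F^s\cdot\F^t\subseteq\F^{s+t}$. A correspondence that kills $\HH^{2p-s}(Y)$ induces zero on $\Gr^s_\F\CH^p(Y)$.}
\medskip

\noindent This statement is usually considered together with Grothendieck's conjecture.
\medskip

\noindent (S) \emph{The standard conjecture of Lefschetz type holds for all smooth projective complex varieties.}
\medskip

\noindent Under (S), the conjecture (BB) is equivalent to Murre's conjectures \cite{jannsen}.

For most varieties the filtered ring $\CH^*(Y)$ is not expected to be isomorphic to its associated graded ring. Prompted by the case of K3 surfaces \cite{bv}, Beauville \cite{beauville} asked whether hyperk\"ahler varieties are an exception. Shen and Vial \cite{sv,cube} recast the question in terms of motives. A Chow--K\"unneth decomposition $\h(X)=\bigoplus_i\h^i(X)$, with projectors $\pi^i$, is \emph{self-dual} if ${}^t\pi^i=\pi^{2\dim X-i}$. It is \emph{multiplicative} if the intersection product maps $\h^i(X)\otimes\h^j(X)$ into $\h^{i+j}(X)$. In that case the groups
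\[
\CH^p(X)_s:=(\pi^{2p-s})_*\CH^p(X)
\]
define a bigrading of the Chow ring, and the same holds for all powers of $X$.

\begin{conj}[Shen--Vial \cite{sv,cube}]\label{conj sv}
A hyperk\"ahler variety $X$ has a self-dual multiplicative Chow--K\"unneth decomposition for which $c_p(X)\in\CH^p(X)_0$ for all $p$.
\end{conj}

Multiplicative decompositions are known for Hilbert schemes of points on K3 surfaces \cite{vial,noy}, for generalized Kummer varieties \cite{ftv}, and for varieties of lines on cubic fourfolds \cite{sv,flv2}. The main theorem of \cite{cube} propagates the property to Hilbert cubes. All these proofs use an explicit construction of the variety, and no such construction is available for a general polarized deformation. Maulik, Shen and Yin \cite{msy} have made a conjectural proposal for all varieties of $\mathrm{K3}^{[n]}$ type. The much weaker statement that polynomials in divisor classes inject into cohomology is known for the known deformation types in the presence of a rational Lagrangian fibration \cite{riess}, and for sixfolds of Kummer type \cite{ff}. To our knowledge Beauville's question was open for every locally complete family of O'Grady type, even under (S) and (BB). Our main result settles it under these assumptions.

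\begin{mainthm}\label{thm main}
Assume \emph{(S)} and \emph{(BB)}. Let $X$ be a projective hyperk\"ahler variety of type $\mathrm{OG6}$ or $\mathrm{OG10}$. Then $X$ has a self-dual multiplicative Chow--K\"unneth decomposition. In particular the Bloch--Beilinson filtration of the ring $\CH^*(X^m)$ splits for all $m$. If $X$ is of type $\mathrm{OG10}$, then moreover:
\begin{enumerate}[(i)]
\item Conjecture \ref{conj sv} holds for $X$;
\item the subring of $\CH^*(X^m)$ generated by divisors, Chern classes and diagonals injects into cohomology;
\item if a cycle on the universal family of polarized deformations of $X$ has homologically trivial restriction to $X$, then this restriction is zero in $\CH^*(X)$.
\end{enumerate}
\end{mainthm}

Item (ii) is the Beauville--Voisin conjecture \cite{voisin08}, for all powers of $X$. Item (iii) is the generalized Franchetta conjecture \cite{bl,flv}. A large part of the argument does not depend on the deformation type.

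\begin{mainthm}\label{thm general}
Assume the Hodge conjecture and \emph{(BB)}. Let $X$ be a projective hyperk\"ahler variety of dimension $2n$ with $b_2(X)\geq 8$. Then $X$ has a self-dual Chow--K\"unneth decomposition with the following properties.
\begin{enumerate}[(i)]
\item The product maps $\h^2(X)\otimes\h^i(X)$ into $\h^{i+2}(X)$ for all $i$.
\item $\CH^p(X)_s\cdot\CH^{2n-p}(X)_t\subseteq\CH^{2n}(X)_{s+t}$ for all $p,s,t$.
\item The induced decomposition of the birational motive of $X$ is co-multiplicative. If $o\in\CH^{2n}(X)_0$ is the class of degree one, then $(x-o)^{\times(n+1)}=0$ in $\CH_0(X^{n+1})$ for every point $x\in X$.
\item If $X$ has no odd cohomology, the product maps $\h^4(X)\otimes\h^i(X)$ into $\h^{i+4}(X)$ for all $i$. If in addition $2n\leq 6$, the decomposition is multiplicative.
\end{enumerate}
\end{mainthm}

The existence of a decomposition as in (iii) was conjectured by Vial \cite{vialbir}.

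We stress that both theorems are conditional. They prove no new case of Conjecture \ref{conj sv} outright. They show that, for these varieties, the splitting is forced by the general conjectures on algebraic cycles. No arithmetic conjecture, such as the injectivity of Abel--Jacobi maps over number fields, is used. Even under our assumptions two points remain open. We do not obtain full multiplicativity for an arbitrary deformation type. For $\mathrm{OG6}$ we show that $c_2$ and $c_6$ have grade $0$, but we do not know this for $c_4$.

The idea of the proof is the following. The obstructions to multiplicativity are cycles of positive grade that are defined over the whole moduli space. That space is birational to an orthogonal Shimura variety, whose cohomology in low degree is supported on divisors \cite{bmm,blmm}. Bergeron and Li \cite{bl} deduced a cohomological Franchetta theorem from this. We lift their argument to Chow groups, which removes the obstructions of small grade. The obstructions can a priori have very large grade, and they depend on a choice of projectors. Both difficulties are handled with the Looijenga--Lunts--Verbitsky Lie algebra. Kostant's theorem shows that only grades $1$ and $2$ can prevent multiplication by $\h^2(X)$ from being graded. Once it is graded, multiplication by $\h^m(X)$ has no component of grade greater than $m$. This Lie algebra was used to study Chow--K\"unneth decompositions of Hilbert schemes in \cite{noy}. Our way of correcting the projectors is modelled on Deligne's \cite{deligne}, which deals with a single Lefschetz operator.
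\medskip

\textbf{Outline.} Section 1 collects the facts we need on pure motives and on the Looijenga--Lunts--Verbitsky algebra. Section 2, which is unconditional, concerns the cohomology of orthogonal Shimura varieties. In Section 3 we prove that generically defined cycles of small positive grade vanish. Section 4 constructs the Chow--K\"unneth decomposition. Theorem \ref{thm general} is proved in Section 5 and Theorem \ref{thm main} in Section 6.
\medskip

\textbf{Conventions.} Chow groups and cohomology have rational coefficients. Chow motives are contravariant, so that $\CH^p(Y)=\Hom(\one(-p),\h(Y))$ and $\CH_0(Y)=\Hom(\h(Y),\one)$. A motive is \emph{pure of weight $w$} if its cohomology is concentrated in degree $w$; thus $\one(-p)$ has weight $2p$. A morphism from a pure motive of weight $a$ to one of weight $b$ has \emph{grade} $a-b$.

Throughout, $(X,\ell)$ is a polarized hyperk\"ahler variety of dimension $2n$ with $b_2(X)\geq8$. We write $q$ for the Beauville--Bogomolov form and $T=\ell^\perp\subset\HH^2(X)$. The signature of $T$ is $(2,d)$, where $d=b_2(X)-3\geq5$.

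\section{Pure motives and the Looijenga--Lunts--Verbitsky algebra}

\subsection{The standing assumptions}
Except in Section 2, we assume (S), (BB) and the following statement.
\medskip

\noindent (H) \emph{The Hodge conjecture holds for $(X')^m\times J$, for all projective deformations $X'$ of $X$, all $m$ and all abelian varieties $J$.}
\medskip

\noindent The Hodge conjecture implies (S) and (H). For the known deformation types, (H) follows from (S). Indeed, the Andr\'e motive of $X'$ is then of abelian type \cite{soldatenkov2,ffz}. Hence the Hodge classes in question are motivated, and motivated classes are algebraic under (S) \cite{andre}.

Recall also that under (S) the K\"unneth projectors are algebraic and the category of homological motives is abelian and semisimple.

\begin{lem}\label{lem pure}
\begin{enumerate}[(i)]
\item The homologically trivial endomorphisms of a Chow motive form a nilpotent ideal.
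\item A morphism of negative grade is zero. A morphism of grade $0$ is determined by its action on cohomology.
\item For any Chow--K\"unneth decomposition of $Y$ we have $\F^s\CH^p(Y)=\bigoplus_{s\leq t\leq p}\CH^p(Y)_t$.
\end{enumerate}
\end{lem}

\begin{proof}
Composition of correspondences maps $\F^s\times\F^t$ to $\F^{s+t}$, which gives (i). Let $V=(Y,\pi,p)$ be pure of weight $-s$. The idempotent $\pi$ kills $\HH^k(Y)$ for $k\neq2p-s$, so it kills $\Gr^t_\F\CH^p(Y)$ for $t\neq s$. Therefore $\Hom(\one,V)=\pi_*\CH^p(Y)$ lies in $\F^s$ and injects into $\Gr^s_\F$. This gives (iii). Applied to $V=M^\vee\otimes N$, it gives (ii).
\end{proof}

\subsection{Kostant's theorem}
We recall some results of Verbitsky \cite{verbitsky1} and Looijenga--Lunts \cite{ll}; see also \cite{gklr}. The Lefschetz $\mathfrak{sl}_2$-triples of $X$ generate a Lie algebra $\g$ of operators on $\HH^*(X)$, which is a form of $\mathfrak{so}(b_2+2)$. It contains the grading operator, which acts on $\HH^i(X)$ by $i-2n$. Every $\g$-module is graded by the eigenvalues of this operator. We have
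\[
\g=\g_{-2}\oplus\g_0\oplus\g_2,\qquad \g_0=\mathfrak{so}(\HH^2(X))\oplus\Q,
\]
and $\n:=\g_2\cong\HH^2(X)$ consists of the cup-product operators. The map $\Sym^k\HH^2(X)\to\HH^{2k}(X)$ is injective for $k\leq n$.

The action of $\mathfrak{so}(\HH^2(X))$ integrates to an action of $\Spin(\HH^2(X))$ by graded ring automorphisms, in which $-1$ acts on $\HH^i(X)$ by $(-1)^i$. Let $G$ be the image of $\Spin(T)$. Thus $G=\SO(T)$ if $X$ has no odd cohomology, and $G=\Spin(T)$ otherwise. The Hodge structure of $\HH^*(X)$ is induced by a homomorphism $\mathrm{U}(1)\to\Spin(T)(\R)$. In particular $G$-invariant classes on powers of $X$ are Hodge classes.

\begin{prop}\label{prop kostant}
Let $M$ be a finite-dimensional $\g$-module.
\begin{enumerate}[(i)]
\item $M^{\n}$ is concentrated in degrees $\geq0$, and its part of degree $0$ is $M^{\g}$. Moreover $M_0=\n M_{-2}\oplus M^{\g}$.
\item $\HH^1(\n,M)$ is concentrated in degrees $\geq-2$.
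\end{enumerate}
\end{prop}

\begin{proof}
We may work over $\C$ and take $M$ irreducible of highest weight $\lambda=(\lambda_0,\lambda_1,\dots)$. Here coordinates are chosen so that a vector of weight $\mu$ has degree $2\mu_0$, and $\lambda_0\geq\lambda_1\geq0$. The space $M^\n$ is the top graded piece of $M$. Its degree $2\lambda_0$ vanishes only if $\lambda=0$. Dually, $M/\n M$ sits in degree $-2\lambda_0$. This proves (i).

The only simple root that is not a root of $\g_0$ is $\alpha=\epsilon_0-\epsilon_1$. By Kostant's theorem \cite{kostant}, $\HH^1(\n,M)$ is the irreducible $\g_0$-module of highest weight
\[
s_\alpha(\lambda+\rho)-\rho=(\lambda_1-1,\lambda_0+1,\lambda_2,\dots).
\]
Its degree is $2\lambda_1-2\geq-2$.
\end{proof}

\subsection{Coniveau}

\begin{lem}\label{lem coniveau}
Let $E$ be a direct summand of $\h(X)$, pure of weight $k$, whose cohomology is $G$-stable and has no part of type $(k,0)$. Then $E\cong E'(-1)$ for an effective motive $E'$. In particular $\Hom(E,\one)=0$.
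\end{lem}

\begin{proof}
We may assume $k\geq 2$. By the assumption on Hodge types, every highest weight $(\mu_1,\mu_2,\dots)$ of $\Spin(T)$ in $\HH^k(E)_\C$ has $2\mu_1\leq k-2$ and $2\mu_1\equiv k\bmod2$. Let $J$ be the Kuga--Satake abelian variety of $T$. The $\Spin(T)$-module $\HH^1(J)_\C$ contains the spin representation, or both half-spin representations. Its tensor square contains all the $\bigwedge^jT_\C$. Writing $\mu$ as a sum of fundamental weights, we see that $\mu$ occurs in $\HH^1(J)_\C^{\otimes(k-2)}$.

Thus $\HH^k(E)$ is a direct summand of a sum of copies of $\HH^1(J)^{\otimes(k-2)}(-1)$. This holds for $\Spin(T)$-modules, hence for Hodge structures. By (H) and Lemma \ref{lem pure}(ii), it holds for Chow motives. Finally, $\Hom(\h(Y)(-1),\one)=\CH^{\dim Y+1}(Y)=0$.
\end{proof}

\section{The cohomology of orthogonal Shimura varieties in low degree}

Let $\Gamma\subset G(\Q)$ be a neat arithmetic subgroup preserving a connected component $\mathscr{D}$ of the period domain of $T$, and put $S_\Gamma=\Gamma\backslash\mathscr{D}$. A representation $V$ of $G$ defines a local system on $S_\Gamma$. We call a class in $\HH^i(S_\Gamma,V)$ \emph{vertical} if it vanishes on a dense Zariski open subset. By transfer, this can be checked on a finite \'etale cover.

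We use the following theorem. It is due to Bergeron, Millson and Moeglin \cite{bmm} for compact quotients and to Bergeron, Li, Millson and Moeglin \cite{blmm} in general. See \cite[\S\S5--6]{bl} for the statement with coefficients. (The erratum to \cite{bl} concerns its Theorem 8.2.1, which we do not use.)

\begin{thm}\label{thm nl}
Let $\Gamma$ be a neat congruence subgroup of $\SO(T)$, let $V$ be a representation of $\SO(T)$, and let $0<i<d/2$. If $i$ is odd, then $\HH^i(S_\Gamma,V)=0$. If $i$ is even, then $\HH^i(S_\Gamma,V)$ is spanned by the classes of Funke--Millson special cycles with coefficients and by cup-products with the first Chern class of the Hodge bundle. In particular all its classes are vertical.
\end{thm}

The monodromy group of a hyperk\"ahler variety is only known to be arithmetic. Arithmetic subgroups of $\Spin(T)$ are congruence subgroups, but their images in $\SO(T)$ need not be. The next lemma removes this difficulty in degree $2$. Its proof is in the spirit of Howe's theory of automorphic forms of low rank. Let $Z=\prod_p\{\pm1\}$ be the kernel of $\Spin(T)(\A_f)\to\SO(T)(\A_f)$.

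\begin{lem}\label{lem centre}
Let $\pi$ be a discrete automorphic representation of $\Spin(T)$. Suppose that $\pi_\infty$ is non-trivial and has relative Lie algebra cohomology in degree $2$ with coefficients in a representation of $\SO(T)$. Then $Z$ acts trivially on $\pi$.
\end{lem}

\begin{proof}
For $a,b\in T_\R$, let $L_{ab}$ denote the action of $a\wedge b\in\mathfrak{so}(T_\R)$. Since $d\geq5$, the classification of Vogan and Zuckerman \cite{vz} shows that $\pi_\infty$ is a module $A_{\mathfrak q}(\lambda)$ with Levi algebra $\mathfrak{so}(2)\oplus\mathfrak{so}(2,d-2)$; see \cite{bmm}. We need two properties of this module. First, its lowest $K$-type is fixed by the rotations of the positive plane. Second, it is a theta lift from the metaplectic cover of $\mathrm{SL}_2(\R)$ \cite{li}, hence a subquotient of a space of functions on $T_\R$. On such functions $L_{ab}=(a,x)\partial_b-(b,x)\partial_a$. It follows that
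\begin{equation}\label{eq pfaff}
L_{ea}L_{bc}-L_{eb}L_{ac}+L_{ec}L_{ab}=0
\end{equation}
on $\pi_\infty$ whenever $e,a,b,c$ are pairwise orthogonal.

Choose a hyperbolic plane in $T$, an isotropic vector $e$ in it, and let $W$ be its orthogonal complement, of signature $(1,d-1)$. Let $P$ be the stabilizer of the line $\Q e$. Its unipotent radical $N$ is isomorphic to $W$, with Lie algebra $e\wedge W$. For $w\in W$ and a smooth vector $\varphi\in\pi$, let $\varphi_w$ be the $w$-th Fourier coefficient of $\varphi$ along $N(\Q)\backslash N(\A)$. Suppose that some $z\in Z$ acts on $\pi$ by $-1$.

\emph{Step 1: $\varphi_w=0$ if $q(w)<0$.} Put $\beta(\varphi)=\varphi_w(1)$. There is a constant $\kappa\neq0$ such that $\beta(L_{ea}\varphi)=\kappa\,(w,a)\beta(\varphi)$ for $a\in W_\R$. Take $a=w$ in \eqref{eq pfaff}. We get $\beta(L_{bc}\varphi)=0$ for orthogonal $b,c\in w^\perp\cap W_\R$. So $\beta$ is invariant under the connected group $M(\R)$, where $M=\Spin(w^\perp\cap W)$. It is also invariant under $M(\Q)$. The group $M(\R)=\Spin(1,d-2)$ is almost simple and non-compact, so $M(\Q)M(\R)$ is dense in $M(\A)$ by strong approximation. Hence $\beta$ is invariant under $M(\A)$, which contains $z$. Thus $\beta=0$.

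\emph{Step 2: the spectrum of $N(\R)$ on $\pi_\infty$ lies in $\{q\geq0\}$.} Let $f$ be a Schwartz function on $N(\R)$ whose Fourier transform has compact support in $\{q<0\}$. The group $P(\R)$ acts on $W_\R$ by similitudes with positive multiplier. So by Step 1, for $g\in P(\R)\times\Spin(T)(\A_f)$, the periodic function $u\mapsto\varphi(gu)$ on $N(\R)$ has all its frequencies in $\{q\geq0\}$. Therefore $(\pi(f)\varphi)(g)=0$. The function $\pi(f)\varphi$ is continuous and left invariant under $\Spin(T)(\Q)$, which is dense in $\Spin(T)(\R)$. Hence $\pi(f)\varphi=0$.

\emph{Step 3.} Let $a_1,a_2,b_1,\dots,b_d$ be an orthogonal basis of $T_\R$ with $q(a_i)=1$ and $q(b_j)=-1$. Let $v\neq0$ be a smooth vector of $\pi_\infty$ with $L_{a_1a_2}v=0$. Consider the quadratic form
\[
Q(x)=\sum_i\|L_{xa_i}v\|^2-\sum_j\|L_{xb_j}v\|^2
\]
on $T_\R$. It does not depend on the basis. Up to a positive constant, $Q(e)$ is the integral of $q$ against the spectral measure of $v$ for $N(\R)$. So $Q(e)\geq0$ by Step 2. Step 2 applies equally to all conjugates of $N(\R)$, so $Q\geq0$ on every isotropic vector. Evaluating on $a_i\pm b_j$ gives $Q(a_i)+Q(b_j)\geq0$. With $c=\sum_{i,j}\|L_{a_ib_j}v\|^2$, we obtain
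\[
0\leq\frac12\sum_iQ(a_i)+\frac1d\sum_jQ(b_j)\leq-\frac c2+\frac cd.
\]
Hence $c=0$. The elements $a_i\wedge b_j$ generate $\mathfrak{so}(T_\R)$, so $v$ is invariant. This contradicts the non-triviality of $\pi_\infty$.
\end{proof}

\begin{prop}\label{prop vertical}
Let $\Gamma\subset G(\Q)$ be neat and arithmetic, and let $V$ be a representation of $G$ with $V^G=0$. Then $\HH^0(S_\Gamma,V)=\HH^1(S_\Gamma,V)=0$. If $V$ is a representation of $\SO(T)$, every class in $\HH^2(S_\Gamma,V)$ is vertical.
\end{prop}

\begin{proof}
The group $\Gamma$ is a Zariski dense irreducible lattice in real rank $2$. So the first assertion is the vanishing theorem of Raghunathan and Margulis \cite[Chapter IX]{margulis}.

The form $T$ has Witt index $2$ over $\Q$, so $\Spin(T)$ has the congruence subgroup property; see \cite{pr}. For the second assertion we may therefore assume that $\Gamma=\Spin(T)(\Q)\cap K$ with $K=\prod_pK_p$ compact open. The Baily--Borel boundary has codimension at least $d-1>2$. Hence $\HH^2(S_\Gamma,V)$ coincides with $L^2$-cohomology and is computed by the discrete spectrum; see \cite{blmm,bl}. The trivial representation does not contribute, because $V^G=0$. By Lemma \ref{lem centre}, $Z$ acts trivially on $\HH^2(S_\Gamma,V)$. So every class comes from the larger group $\Gamma'=\Spin(T)(\Q)\cap KZ$.

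Since $2<d/2$, Theorem \ref{thm nl} applies once we know that the image of $\Gamma'$ in $\SO(T)$ contains a congruence subgroup. Choose a finite set $\Sigma$ of primes, containing $2$, outside of which $T$ has a unimodular lattice and $K_p$ is its spin group. Let $K'_p$ be the image of $K_p$ for $p\in\Sigma$, and the special orthogonal group of the lattice otherwise. Let $\gamma\in\SO(T)(\Q)\cap\prod_pK'_p$. Its spinor norm has even valuation at every prime and is a square in $\Q_2$, so it is trivial. Thus $\gamma$ lifts to $\Spin(T)(\Q)$, and the lift lies in $KZ$.
\end{proof}

\section{Generically defined cycles}

\subsection{The universal family}\label{sec family}
The monodromy group of $X$, acting on the whole of $\HH^*(X)$, contains a neat arithmetic subgroup $\Gamma$ of $G(\Q)$. Fix one. Let $\mathscr{M}$ be the corresponding connected finite \'etale cover of the moduli stack of polarized deformations of $(X,\ell)$, and let $\mathscr{X}\to\mathscr{M}$ be the universal family. By the global Torelli theorem, the period map identifies the coarse space of $\mathscr{M}$ with a Zariski open subset of $S_\Gamma$. The cohomology of the fibres forms the pull-back of the local system attached to the $G$-module $\HH^*(X)$. For these facts see \cite{verbitsky2,markman,soldatenkov1} and \cite[\S\S2--3]{bl}.

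Over a small enough dense open subset $U\subset S_\Gamma$, the stack $\mathscr{M}$ has the form $[B/\Phi]$. Here $B$ is a smooth quasi-projective variety, $\Phi$ is a finite group, and $B\to B/\Phi=U$ is \'etale. Write $\mathscr{X}^m_B$ for the $m$-th fibre power of the family over $B$.

\begin{defn}
A \emph{generically defined cycle} is an element of $\varinjlim_U\CH^*(\mathscr{X}^m_B)^\Phi$. We denote by $\GD$ the rigid tensor category of triples $(m,\pi,p)$, where $\pi$ is a generically defined idempotent relative self-correspondence of $\mathscr{X}^m_B$ and $p\in\Z$ is a Tate twist. Its morphisms are generically defined correspondences. We write $A=(1,\Delta,0)$. It is a commutative algebra in $\GD$.
\end{defn}

The cohomology of an object of $\GD$ is a graded $G$-module, because $\Gamma$ is Zariski dense in $G$. In even weight it is a representation of $\SO(T)$. Specialization of cycles defines a tensor functor from $\GD$ to Chow motives over $\C$. It is compatible with cohomology and sends the algebra $A$ to the algebra $\h(X)$.

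\begin{lem}\label{lem category}
Lemma \ref{lem pure} holds in $\GD$, and every object of $\GD$ is a direct sum of pure objects. For each $w$, cohomology identifies the pure objects of weight $w$ with a full subcategory of the category of $G$-modules that is closed under submodules. In particular they form a semisimple abelian category.
\end{lem}

\begin{proof}
Generically defined cycles inject into the Chow groups of the geometric generic fibre. The algebraic closure of $\C(B)$ is isomorphic to $\C$, and homological equivalence can be tested in \'etale cohomology. So Lemma \ref{lem pure} applies.

A $G$-invariant class in $\HH^*(X^m)$ is a Hodge class on every fibre, hence algebraic on every fibre by (H). Relative Chow varieties have countably many components, so the class is represented by a cycle over a generically finite cover of $B$. Averaging gives a generically defined representative. Thus the cohomology functor is full. Orthogonal idempotents lift by Lemma \ref{lem pure}(i), and the functor is faithful in each weight by Lemma \ref{lem pure}(ii).
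\end{proof}

\subsection{Vanishing in small grade}
The proof of the next result is a variant of Voisin's spreading argument \cite{voisin13}.

\begin{thm}\label{thm vanishing}
Let $V$ be an object of $\GD$ that is pure of weight $-s<0$. Then $\Hom_{\GD}(\one,V)=0$ in each of the following cases:
\begin{enumerate}[(a)]
\item $s\leq2$;
\item $G=\SO(T)$, $\Gamma$ is a congruence subgroup of $\SO(T)$, and $s<d/2$.
\end{enumerate}
Equivalently, in these cases all morphisms of grade $s$ in $\GD$ vanish.
\end{thm}

\begin{proof}
If $G$ acts trivially on the cohomology of $V$, then $V$ is a sum of copies of $\one(s/2)$ by Lemma \ref{lem category}, and $\Hom(\one,\one(s/2))=0$. So we may assume that this cohomology, which we also denote by $V$, has no invariants.

Write $V=(m,\pi,p)$ and let $\alpha\in\Hom_\GD(\one,V)$. After shrinking $U$, the correspondence $\pi$ is an idempotent over $B$, and $\alpha$ is a $\Phi$-invariant element of $\CH^p(Y^\circ)$ with $\pi_*\alpha=\alpha$, where $Y^\circ=\mathscr{X}^m_B$. By Proposition \ref{prop vertical} in case (a), and by Theorem \ref{thm nl} in case (b), we can shrink $U$ further so that
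\[
\HH^i(S_\Gamma,V)\longrightarrow\HH^i(U,V)\quad\text{is zero for all }i\leq s.
\]
The local system $V$ underlies a polarizable variation of Hodge structure of weight $-s$ on $S_\Gamma$. Its cohomology of degree $i+1$ with supports in $S_\Gamma\setminus U$ has weights $\geq i+1-s$ \cite{saito}. Consequently
\begin{equation}\label{eq weight}
W_{i-s}\HH^i(U,V)=0\quad\text{for all }i\leq s.
\end{equation}

Let $\varpi$ be the composition of $\pi$ with the average over $\Phi$. It is an idempotent self-correspondence of $Y^\circ$, proper over both factors. On the cohomology of a fibre, $\pi$ is the projector onto $V(-p)\subset\HH^{2p-s}(X^m)$. The Leray spectral sequence therefore gives isomorphisms of mixed Hodge structures
\[
\varpi_*\HH^k(Y^\circ)\cong\HH^{k-2p+s}(U,V)(-p).
\]
By \eqref{eq weight}, $\varpi$ kills $W_k\HH^k(Y^\circ)$ for all $k\leq2p$.

Choose a smooth projective compactification $Y$ of $Y^\circ$ whose boundary is a divisor with simple normal crossings. Let $\iota:D\to Y$ be the disjoint union of the boundary components. Let $\Pi$ be the closure of $\varpi$ in $Y\times Y$. Then
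\begin{equation}\label{eq restrict}
(\Pi_*c)|_{Y^\circ}=\varpi_*(c|_{Y^\circ})
\end{equation}
for every cycle or cohomology class $c$ on $Y$. For $k\leq2p$ it follows that
\[
\Pi_*\HH^k(Y)\subseteq\ker\big(\HH^k(Y)\to\HH^k(Y^\circ)\big)=\iota_*\HH^{k-2}(D),
\]
the equality being Deligne's. By (S), homological motives are graded and semisimple. So there is a correspondence $\Theta$ from $Y$ to $D$ such that $\Pi'=\Pi-\iota_*\circ\Theta$ kills $\HH^k(Y)$ for all $k\leq2p$.

By (BB), $\Pi'$ kills every graded piece of $\CH^p(Y)$. Hence $(\Pi'_*)^{p+1}=0$ on $\CH^p(Y)$. Now $\Pi'$ also satisfies \eqref{eq restrict}. If $\bar\alpha\in\CH^p(Y)$ extends $\alpha$, we conclude that
\[
\alpha=\varpi_*^{p+1}\alpha=\big((\Pi'_*)^{p+1}\bar\alpha\big)|_{Y^\circ}=0.\qedhere
\]
\end{proof}

\section{A self-dual Chow--K\"unneth decomposition}

\subsection{Multiplication by the motive of degree two}
Fix a pure object $H$ of weight $2$ in $\GD$, and a morphism $H\to A$ that induces the inclusion of $\HH^2(X)$ in $\HH^*(X)$. Let $\mathscr{E}=A^\vee\otimes A$ be the internal endomorphism algebra of $A$. Multiplication defines a morphism
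\[
e:H\longrightarrow\mathscr{E}.
\]

\begin{prop}\label{prop decomposition}
There is a decomposition $A=\bigoplus_iA^i$ in $\GD$, with $A^i$ pure of weight $i$, such that $H\to A$ is an isomorphism onto $A^2$ and the product maps $A^2\otimes A^i$ into $A^{i+2}$ for all $i$. Any such decomposition is self-dual.
\end{prop}

\begin{proof}
Start from any decomposition of $A$ into pure objects. By Lemma \ref{lem category}, $e=\sum_{s\geq0}e_s$, where $e_s$ has grade $s$ and maps $H\otimes A^i$ to $A^{i+2-s}$. Put
\[
C^k=\big({\textstyle\bigwedge^kH}\big)^\vee\otimes\mathscr{E}.
\]
The commutator in $\mathscr{E}$ makes $C^\bullet$ a graded Lie algebra in $\GD$. We view $e$ as an element of $\Hom(\one,C^1)$. Since $A$ is commutative and associative, $[e,e]=0$. In particular $[e_0,e_0]=0$, so $\partial=[e_0,-]$ is a differential on $C^\bullet$. It preserves weights. The realization of $(C^\bullet,\partial)$ is the Chevalley--Eilenberg complex of $\n$ with coefficients in the $\g$-module $M=\mathrm{End}(\HH^*(X))$, and weights correspond to the degrees of Proposition \ref{prop kostant}.

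Let $s\geq1$ and suppose that $e_j=0$ for $0<j<s$. The part of grade $s$ of $[e,e]=0$ reads $\partial e_s=0$. So $e_s$ is a $1$-cocycle of the complex $\Hom(\one,C^\bullet_{-s})$, where the subscript denotes the part of weight $-s$. The complex $C^\bullet_{-s}$ lies in a semisimple abelian category, on which every additive functor is exact. Thus the class of $e_s$ lies in
\[
\Hom_\GD\big(\one,\HH^1(C^\bullet_{-s})\big).
\]
If $s\geq3$, the object $\HH^1(C^\bullet_{-s})$ is zero by Proposition \ref{prop kostant}(ii). If $s\leq2$, the displayed group is zero by Theorem \ref{thm vanishing}(a). In both cases $e_s=[e_0,u]$ for an endomorphism $u$ of $A$ of grade $s$.

The endomorphism $1+u$ is invertible, and $(1+u)e(1+u)^{-1}$ agrees with $e_0$ up to terms of grade $>s$. So after replacing each $A^i$ by $(1+u)^{-1}A^i$, we have $e_j=0$ for $0<j\leq s$. Since $A$ has finitely many weights, we reach $e=e_0$ in finitely many steps. The unit $\one\to A$ factors through $A^0$ by Lemma \ref{lem pure}(ii). Applying $e$ to it shows that $H$ maps to $A^2$. This map is an isomorphism because it is one on cohomology.

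It remains to prove self-duality. The diagonal defines an isomorphism $\theta:A\to A^\vee(-2n)$ that intertwines $e$ with its transpose. Since $e$ has grade $0$, each component $\theta_s$ does the same. The component $\theta_0$ is an isomorphism. Hence $\theta_0^{-1}\theta_s:\one\to\mathscr{E}_{-s}$ factors through the kernel of $\partial$. For $s>0$ this kernel is zero by Proposition \ref{prop kostant}(i). Thus $\theta=\theta_0$, which means that ${}^t\pi^i=\pi^{4n-i}$.
\end{proof}

We fix such a decomposition. By specialization it gives a self-dual Chow--K\"unneth decomposition $\h(X)=\bigoplus_i\h^i(X)$.

\subsection{Multiplication by motives of higher degree}

\begin{defn}
Let $P$ be pure of weight $m$. A morphism $P\to A$ is \emph{homogeneous} if the product maps $P\otimes A^i$ into $A^{i+m}$ for all $i$. A direct summand of $A^m$ is homogeneous if its inclusion is. We use the same terms for $\h(X)$.
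\end{defn}

The decomposition is multiplicative exactly when all the $A^m$ are homogeneous. A homogeneous morphism factors through $A^m$, as one sees by multiplying with the unit. Its image is a homogeneous direct summand, by semisimplicity. A product $P\otimes P'\to A$ of homogeneous morphisms is homogeneous, by associativity.

\begin{lem}\label{lem bound}
Write the multiplication morphism $A^m\to\mathscr{E}$ as $\sum_{s\geq0}\mu^m_s$, with $\mu^m_s$ of grade $s$.
\begin{enumerate}[(i)]
\item $\mu^m_s=0$ if $s=1$, $s=2$ or $s>m$.
\item $\mu^m_m$ factors through a sum of copies of $\one$.
\end{enumerate}
\end{lem}

\begin{proof}
The cases $s=1,2$ are Theorem \ref{thm vanishing}(a). Multiplication by $A^m$ commutes with $e$, and $e$ has grade $0$. Hence each $\mu^m_s$ commutes with $e$, so it factors through the kernel of $\partial$ on $\mathscr{E}_{m-s}$. By Proposition \ref{prop kostant}(i), this kernel is zero if $s>m$. If $s=m$, then $G$ acts trivially on its cohomology, so it is a sum of copies of $\one$ by Lemma \ref{lem category}.
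\end{proof}

\section{Hyperk\"ahler varieties of arbitrary deformation type}

In this section we prove Theorem \ref{thm general}, using only (S), (BB) and (H). Item (i) is contained in Proposition \ref{prop decomposition}.

\subsection{Zero-cycles}
For $k\leq n$, let $R^{2k}\subset A^{2k}$ be the image of $\Sym^kA^2$. Put $R^i=0$ if $i$ is odd or $i>2n$. Choose complements $A^i=R^i\oplus E^i$ in $\GD$. We keep the same letters for the specializations in $\h(X)$. Each $R^i$ is homogeneous. The holomorphic forms on $X$ are the multiples of the powers of the symplectic form, so the cohomology of $E^i$ has no part of type $(i,0)$. By Lemma \ref{lem coniveau},
\begin{equation}\label{eq effective}
E^i(1)\ \text{is effective, and}\ \Hom(E^i,\one)=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm general}(ii)]
Let $\alpha\in\CH^p(X)_s$ and $\beta\in\CH^{2n-p}(X)_t$. By self-duality, the component of $\alpha\cdot\beta$ in $\CH^{2n}(X)_r$ corresponds to the morphism
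\[
\h^r(X)\longrightarrow\one,\qquad y\longmapsto\int_Xy\cdot\alpha\cdot\beta.
\]
This morphism vanishes on $E^r$ by \eqref{eq effective}. Multiplication by $\alpha$ sends $R^r(-p)$ into $\h^{r+2p-s}(X)$, because $R^r$ is homogeneous. The cycle $\beta$ lies in $\h^{4n-2p-t}(X)$. By self-duality again, the morphism vanishes on $R^r$ unless $r=s+t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm general}(iii)]
Let $k\neq i+j$. The component $\h^i(X)\otimes\h^j(X)\to\h^k(X)$ of the product vanishes on $R^i\otimes\h^j(X)$, so it factors through $E^i\otimes\h^j(X)$. By \eqref{eq effective} it becomes zero in the category of birational motives. This is co-multiplicativity in the sense of \cite{vialbir}.

A point $x$ defines an algebra homomorphism $x:\h(X)\to\one$. The cycle $o$ is its component on $\h^0(X)$. Therefore $(x-o)^{\times(n+1)}$ is the composition
\[
\h(X)^{\otimes(n+1)}\longrightarrow\Big(\bigoplus_{i\geq2}R^i\Big)^{\otimes(n+1)}\longrightarrow\h(X)\xrightarrow{\ x\ }\one
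\]
of the projection, the product and $x$. The second arrow takes values in $\bigoplus_{i>2n}\h^i(X)$, on which $x$ vanishes by \eqref{eq effective}.
\end{proof}

\subsection{Varieties of dimension at most six}

\begin{proof}[Proof of Theorem \ref{thm general}(iv)]
Since $X$ has no odd cohomology, $A^i=0$ for odd $i$. By Lemma \ref{lem bound}(i), the only component of positive grade of the multiplication by $\h^4(X)$ is $\mu^4_4$. It vanishes on $R^4$, which is homogeneous. It vanishes on $E^4$ by Lemma \ref{lem bound}(ii) and \eqref{eq effective}. So $\h^4(X)$ is homogeneous.

Suppose now that $2n\leq6$. By the hard Lefschetz theorem, $\h^i(X)$ is spanned by products of $\h^2(X)$ and $\h^4(X)$, hence is homogeneous, unless $2n=i=6$. In that case, Proposition \ref{prop kostant}(i) and Lemma \ref{lem category} give
\[
\h^6(X)=\h^2(X)\cdot\h^4(X)\oplus N,
\]
where $N$ has cohomology $\HH^6(X)^\g$ and is a sum of copies of $\one(-3)$. The first summand is homogeneous.

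By self-duality, multiplicativity amounts to the vanishing of the symmetric trilinear form
\[
\h^i(X)\otimes\h^j(X)\otimes\h^k(X)\longrightarrow\one(-6)
\]
given by the small diagonal, whenever $i+j+k\neq12$. This vanishing holds as soon as one of the three arguments is restricted to a homogeneous summand. Only $N^{\otimes3}$ remains, and $\Hom(\one(-9),\one(-6))=0$.
\end{proof}

\section{Multiplicative Chow--K\"unneth decomposition for O'Grady's varieties}

\subsection{The monodromy of the tenfold}

\begin{lem}\label{lem og10}
If $X$ is of type $\mathrm{OG10}$, the group $\Gamma$ of \S\ref{sec family} can be taken to be a congruence subgroup of $G=\SO(T)$.
\end{lem}

\begin{proof}
The lattice $\Lambda=\HH^2(X,\Z)$ is $U^3\oplus E_8(-1)^2\oplus A_2(-1)$, and the monodromy group surjects onto $\mathrm{O}^+(\Lambda)$ \cite{onorati}. The $\g$-module $\HH^*(X)$ is the sum of two non-isomorphic absolutely irreducible modules $V_{(5)}$ and $V_{(2,2)}$, and the first contains the unit \cite[Theorem 3.26]{gklr}. In particular there is no odd cohomology. Write $\rho$ for the action of $\SO(\Lambda_\Q)$ on $\HH^*(X)$.

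Let $\Gamma_0\subset\mathrm{O}^+(\Lambda)$ be the group of elements of determinant $1$ that act trivially on the discriminant group. It is perfect \cite[Theorem 1.7]{ghs}. Let $\delta$ be a monodromy operator that induces $\gamma\in\Gamma_0$. Then $\delta\rho(\gamma)^{-1}$ is a graded ring automorphism that is trivial on $\HH^2(X)$. So it commutes with $\g$ and preserves the Poincar\'e pairing. It therefore acts by $1$ on $V_{(5)}$ and by a sign $\chi(\delta)$ on $V_{(2,2)}$, and $\chi$ is a character.

If $\chi(\delta)$ depends only on $\gamma$, then $\chi=1$ because $\Gamma_0$ is perfect. Otherwise every $\gamma$ has a lift $\delta$ with $\chi(\delta)=1$. In both cases $\rho(\Gamma_0)$ lies in the monodromy group. The stabilizer of $\ell$ in $\Gamma_0$ contains a neat congruence subgroup of $\SO(T)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}
We recall the statement, in a slightly more precise form.

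\begin{thm}
Assume \emph{(S)} and \emph{(BB)}. A projective hyperk\"ahler variety $X$ of type $\mathrm{OG6}$ or $\mathrm{OG10}$ has a self-dual multiplicative Chow--K\"unneth decomposition. For type $\mathrm{OG6}$, the classes $c_2(X)$ and $c_6(X)$ lie in $\CH^*(X)_0$. For type $\mathrm{OG10}$, the specialization of every generically defined cycle lies in $\CH^*(X)_0$, and items (i)--(iii) of Theorem \ref{thm main} hold.
\end{thm}

\begin{proof}
As explained in Section 1, (H) holds for both types.

A variety of type $\mathrm{OG6}$ has $b_2=8$ and no odd cohomology \cite{gklr}. So the decomposition is multiplicative by Section 5. The class $c_2(X)$ is generically defined and has no component of grade $>2$. Hence it has grade $0$ by Theorem \ref{thm vanishing}(a). The diagonal has grade $0$ by self-duality. Its pull-back $c_6(X)$ along the diagonal embedding has grade $0$ by multiplicativity.

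Let $X$ be of type $\mathrm{OG10}$, so that $d=21$. Choose $\Gamma$ as in Lemma \ref{lem og10}. By Theorem \ref{thm vanishing}(b),
\begin{equation}\label{eq ten}
\text{every morphism of }\GD\text{ of grade }s\text{ with }1\leq s\leq10\text{ is zero.}
\end{equation}
Together with Lemma \ref{lem bound}(i), this shows that $A^m$ is homogeneous for all $m\leq10$. By the hard Lefschetz theorem, $A^{10+2j}$ is the image of $(A^2)^{\otimes2j}\otimes A^{10-2j}$. So every $A^m$ is homogeneous, and the decomposition is multiplicative.

A generically defined cycle of codimension $p\leq10$ on the universal family has components of grades between $0$ and $p$, by Lemma \ref{lem category}. By \eqref{eq ten} it has grade $0$. This applies to the Chern classes, which gives (i). Since $\CH^p(X)_0$ injects into cohomology by Lemma \ref{lem pure}, it also gives (iii).

Finally, for both types the product decomposition of $X^m$ is multiplicative \cite[Theorem 8.6]{sv}. By Lemma \ref{lem pure}(iii), the resulting bigrading of $\CH^*(X^m)$ splits the Bloch--Beilinson filtration, and the subring $\CH^*(X^m)_0$ injects into cohomology. This subring contains the divisors, because $\h^1(X)=0$, and the diagonals, by self-duality. For type $\mathrm{OG10}$ it also contains all Chern classes, which gives (ii).
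\end{proof}

\begin{rmk}
K3 surfaces satisfy (H) under (S) \cite{andre}, and cycles on a surface have grade at most $2$. So Theorem \ref{thm vanishing}(a) also shows that (S) and (BB) imply O'Grady's generalized Franchetta conjecture for polarized K3 surfaces of every genus. The cohomological version of that conjecture is proved unconditionally in \cite{bl}.
\end{rmk}

\end{document}
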